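\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Telescopic Relative Entropy of Mixtures and\\ Optimal Bounds on the Holevo Quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Audenaert proved that the telescopic relative entropy is at most the trace norm distance, and asked how the resulting bound on the Holevo quantity of two states extends to larger ensembles. We find the optimal bound on the relative entropy between a state and an arbitrary mixture, given the weights of the components and their distances from the state. From an exact series for the Holevo quantity we then show that it is at most the expected length of a shortest tree through a random subensemble. This improves the known bounds in terms of pairwise trace norm distances. It is optimal for three states, whatever their probabilities and distances, and for several families of metrics on any number of states. Finally, we show that commuting states always suffice to maximise the Holevo quantity under distance constraints if and only if there are at most three states.
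\end{abstract}

\section{Introduction\label{sec:intro}}
The relative entropy $S(\rho||\tau)=\trace\rho(\log\rho-\log\tau)$ of two quantum states can be infinite however small their trace norm distance $T(\rho,\tau)=\frac12||\rho-\tau||_1$ is. This changes once $\tau$ is known to contain a portion of $\rho$. Audenaert \cite{TRE} defined the \textit{telescopic relative entropy}, later renamed quantum skew divergence, as $S_a(\rho||\sigma)=S(\rho||a\rho+(1-a)\sigma)/(-\log a)$ for $0<a<1$. His main result (\cite{TRE}, Th.~4) is that $S_a\le T$, that is,
\be\label{eq:aud}
S(\rho||a\rho+(1-a)\sigma)\le-\log(a)\,T(\rho,\sigma).
\ee

The chief application is to the \textit{Holevo quantity} of an ensemble $\cE=\{(p_i,\rho_i)\}_{i=1}^n$,
$$
\chi(\cE)=\sum_i p_i\,S(\rho_i||\bar\rho),\qquad \bar\rho=\sum_ip_i\rho_i .
$$
Write $\eta(x)=-x\log x$, $H(p)=\sum_i\eta(p_i)$ and $h(x)=\eta(x)+\eta(1-x)$. For $n=2$, (\ref{eq:aud}) gives $\chi(\cE)\le h(p_1)T(\rho_1,\rho_2)$, and \cite{TRE} asks for a generalisation to every $n$.

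Two kinds of answer are known. In \cite{QSD}, Audenaert applied (\ref{eq:aud}) to each state and the mixture of the remaining ones. If $T(\rho_i,\rho_j)\le d_{ij}$, this yields
\be\label{eq:qsd}
\chi(\cE)\le\sum_i\eta(p_i)\sum_{j\neq i}\frac{p_j\,d_{ij}}{1-p_i}\le H(p)\max_{i,j}d_{ij};
\ee
see \cite{melbourne} for a classical counterpart. Shirokov (\cite{sh1}, Prop.~1) used the distances $t_i=T(\rho_i,\omega)$ to an arbitrary reference state $\omega$, and obtained
\be\label{eq:shir}
\chi(\cE)\le\sum_i\eta(p_it_i)+(1+\bar t)\log(1+\bar t),\qquad \bar t=\sum_ip_it_i .
\ee
He later refined this for the particular choice $\omega=\bar\rho$ \cite{sh2}.

Inequality (\ref{eq:aud}) involves a single distance, and much can be lost by applying it to a mixture whose components lie at many different distances. For $n$ equiprobable states with $d_{ij}=|i-j|/n$, for example, both bounds in (\ref{eq:qsd}) exceed $\frac13\log n$, whereas we will see that $\chi(\cE)\le\frac12$.

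Our first aim is to remove this loss. In Section \ref{sec:tracenorm} we prove that
$$
S\Big(\rho\,\Big|\Big|\sum_jp_j\sigma_j\Big)\le\int_0^1-\log\beta(r)\,dr,\qquad
\beta(r)=\sum_{j:\,T(\rho,\sigma_j)\le r}p_j .
$$
Equality is possible for all weights and all distances, and (\ref{eq:aud}) is the case of two components, one of which is $\rho$. In Section \ref{sec:holevo} we improve both (\ref{eq:qsd}) and (\ref{eq:shir}). One consequence is an answer to Audenaert's question of the form
$$
\chi(\cE)\le\sum_{i<j}c_{ij}\,T(\rho_i,\rho_j),\qquad c_{ij}\ge0,\qquad\sum_{i<j}c_{ij}=H(p),
$$
with explicit coefficients that depend only on $p$.

Ideally one would like to know the largest value of $\chi$ compatible with given $p$ and $d$. In Section \ref{sec:max} we determine it for $n\le3$, and for ultrametrics, line metrics and short tree metrics with any $n$. In all these cases the maximum is attained by commuting states. It is natural to guess that this is always so, which would reduce the whole problem to a linear program. We disprove this for every $n\ge4$, by an example in which the quantum and the commuting optimum can both be computed exactly. Section \ref{sec:renyi} treats the relative Renyi entropies.

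\section{Preliminaries\label{sec:pre}}
Hilbert spaces have finite but arbitrary dimension, and logarithms are natural. All probabilities $p_i$ are strictly positive, and $p(A)=\sum_{i\in A}p_i$. We use the formula for $S(\rho||Z)$ also when $Z\ge0$ is not normalised, with the value $+\infty$ if the support of $\rho$ is not contained in that of $Z$. Klein's inequality \cite{ohya_petz} then reads $S(\rho||Z)\ge1-\trace Z$.

The positive part of a self-adjoint operator $X$ satisfies
\be\label{eq:pos}
\trace X_+=\max_{0\le M\le\id}\trace XM .
\ee
In particular $\trace X_+$ is monotone in $X$. For states, $T(\rho,\sigma)=\trace(\rho-\sigma)_+$.

For $B>0$, the derivative of the logarithm is the linear map
$$
\cT_B(X)=\frac{d}{dt}\Big|_{t=0}\log(B+tX)=\int_0^\infty(B+s)^{-1}X(B+s)^{-1}\,ds .
$$
The integral shows that $\cT_B$ preserves the operator order, that $\trace Y\cT_B(X)=\trace X\cT_B(Y)$, and that $\cT_B(B)=\id$. Hence
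\be\label{eq:test}
0\le X\le B\quad\Longrightarrow\quad0\le\cT_B(X)\le\id .
\ee

We will also need a random subset of $\{1,\dots,n\}$ associated with $p$. Let $I_1,I_2,\dots$ be independent with distribution $p$. Let $K$ be independent of them, with $\Pr(K=k)=1/(k(k-1))$ for $k\ge2$. Put
$$
U=\{I_1,\dots,I_K\}.
$$
Since $\sum_{k\ge2}y^k/(k(k-1))=y+(1-y)\log(1-y)$ on $[0,1]$, every set $A$ satisfies
\be\label{eq:hit}
\Pr(U\cap A\neq\emptyset)=p(A)+\eta(p(A)).
\ee
Summing over singletons gives $\E|U|=1+H(p)$.

\section{Comparison to trace norm distance\label{sec:tracenorm}}
Let $\rho,\sigma_1,\dots,\sigma_n$ be states, and put
$$
\tau=\sum_jp_j\sigma_j,\qquad t_j=T(\rho,\sigma_j),\qquad\beta(r)=\sum_{j:\,t_j\le r}p_j .
$$
Thus $\beta(r)$ is the weight that the mixture gives to the ball of radius $r$ around $\rho$.

\begin{theorem}\label{th:mix}
With this notation,
\be\label{eq:mix}
S(\rho||\tau)\le\int_0^1-\log\beta(r)\,dr .
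\ee
For every $p$ and all $t_1,\dots,t_n\in[0,1]$, equality is attained by commuting states in dimension $n+2$.
\end{theorem}

The right-hand side resembles the majorising measure integrals of Fernique and Talagrand \cite{talagrand}. For the telescopic relative entropy we obtain the following.

\begin{corollary}
For $0<a<1$,
\be\label{eq:Sa}
S_a(\rho||\tau)\le\int_0^1\frac{\log(a+(1-a)\beta(r))}{\log a}\,dr\le\sum_jp_jt_j .
\ee
The first inequality can be attained for all $a$, $p$ and $t_j$. The second is strict unless all $t_j$ are equal.
\end{corollary}
\textbf{Proof.}
Apply Theorem \ref{th:mix} to the mixture $a\rho+\sum_j(1-a)p_j\sigma_j$. For the second inequality use $\log(a+(1-a)\beta)\ge(1-\beta)\log a$, which is strict for $0<\beta<1$, together with $\int_0^1(1-\beta(r))\,dr=\sum_jp_jt_j$.
\qed

\medskip
For $n=1$ this is (\ref{eq:aud}). For general $n$, the last member of (\ref{eq:Sa}) is what (\ref{eq:aud}) and the convexity of $T$ would give. The gain is unbounded. If $p_j=1/n$ and $t_j=(j-1)/n$, then (\ref{eq:mix}) gives $S(\rho||\tau)\le\frac1n\log(n^n/n!)<1$, while (\ref{eq:aud}) with $a=1/n$ gives $\frac12\log n$.

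We deduce Theorem \ref{th:mix} from a statement about unnormalised operators, which will be used again. As in \cite{TRE}, the proof differentiates along a path and uses (\ref{eq:test}). The new ingredient is the path: it exchanges the components for $\rho$ one at a time, instead of following a straight line.

\begin{proposition}\label{prop:path}
Let $\rho$ be a state, let $u\mapsto Z_u\ge0$ be an operator-valued step function on $[0,1]$, and let $Z=\int_0^1Z_u\,du$. Then
$$
S(\rho||Z)\le\int_0^1\trace(\rho-Z_u)_+\,\frac{du}{u}.
$$
\end{proposition}
\textbf{Proof.}
For $\epsilon>0$ define
\be\label{eq:path}
B_u=\epsilon\id+u\rho+\int_u^1Z_{u'}\,du' .
\ee
This path is continuous and piecewise linear, with derivative $\rho-Z_u$. Moreover $0\le u\rho\le B_u$. By (\ref{eq:pos}) and (\ref{eq:test}), away from the breakpoints,
$$
\frac{d}{du}\trace\rho\log B_u=\trace\rho\,\cT_{B_u}(\rho-Z_u)
=\frac1u\trace(\rho-Z_u)\cT_{B_u}(u\rho)\le\frac1u\trace(\rho-Z_u)_+ .
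$$
Integrate over $[0,1]$, note that $B_0=Z+\epsilon\id$ and $B_1=\rho+\epsilon\id$, and let $\epsilon\to0$.
\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:mix}.}
Order the components so that $t_1\le\dots\le t_n$. Let $q_0=0$ and $q_j=p_1+\dots+p_j$. On $(q_{j-1},q_j]$ put $Z_u=\sigma_j$ and $t(u)=t_j$. Then $Z=\tau$, and $t(u)>r$ if and only if $u>\beta(r)$. Proposition \ref{prop:path} gives
$$
S(\rho||\tau)\le\int_0^1t(u)\,\frac{du}u=\int_0^1dr\int_{\beta(r)}^1\frac{du}u=\int_0^1-\log\beta(r)\,dr .
$$

For equality, set $t_0=0$, $t_{n+1}=1$ and $\delta_m=t_{m+1}-t_m$. In an orthonormal basis $|0\rangle,\dots,|n+1\rangle$ take
\be\label{eq:example}
\rho=\sum_{m=0}^n\delta_m\proj{m},\qquad\sigma_j=\sum_{m=j}^n\delta_m\proj{m}+t_j\proj{n+1}.
\ee
Then $T(\rho,\sigma_j)=t_j$, and $\langle m|\tau|m\rangle=q_m\delta_m$ for $m\le n$. Therefore $S(\rho||\tau)=-\sum_m\delta_m\log q_m$, where terms with $\delta_m=0$ are omitted. This equals the integral, because $\beta=q_m$ on $[t_m,t_{m+1})$.
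\qed

\section{Bounds on the Holevo quantity\label{sec:holevo}}
\subsection{Pairwise distances}
Let $d$ be a pseudometric on $\{1,\dots,n\}$ with values in $[0,1]$, and suppose that $T(\rho_i,\rho_j)\le d_{ij}$ for all $i,j$. Applying Theorem \ref{th:mix} to each $S(\rho_i||\bar\rho)$ already improves (\ref{eq:qsd}), but one can do better by treating the states jointly. For a nonempty set $A$, let $\ell(A)$ be the least total $d$-length of a tree whose vertex set contains $A$ and is contained in $\{1,\dots,n\}$.

\begin{theorem}\label{th:tree}
With $U$ the random set of Section \ref{sec:pre},
\be\label{eq:tree}
\chi(\cE)\le\E\,\ell(U).
\ee
\end{theorem}

Every rule for connecting the points of $U$ now gives an explicit inequality.

\begin{corollary}\label{cor:tree}
The quantity $\E\,\ell(U)$, and hence $\chi(\cE)$, is bounded above by each of the following.
\begin{enumerate}
\item[(a)] $\sum_{i<j}c_{ij}d_{ij}$, for any labelling of the states, where
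$$
c_{ij}=\eta(m_{ij}+p_i)+\eta(m_{ij}+p_j)-\eta(m_{ij})-\eta(m_{ij}+p_i+p_j)
$$
and $m_{ij}=\sum_{i<l<j}p_l$. These coefficients are non-negative and sum to $H(p)$.
\item[(b)] $\sum_{e\in G}h(p(A_e))\,d_e$, for any tree $G$ on $\{1,\dots,n\}$, where $A_e$ is either of the two components left on deleting the edge $e$.
\item[(c)] $\sum_ip_i\int_0^1-\log\beta_i(r)\,dr$, where $\beta_i(r)=p(\{j:d_{ij}\le r\})$. This in turn is at most the middle member of (\ref{eq:qsd}).
\end{enumerate}
\end{corollary}
\textbf{Proof.}
(a) Join the elements of $U$ in increasing order. The edge $ij$ is used when $U$ contains $i$ and $j$ and nothing between them. By inclusion--exclusion and (\ref{eq:hit}), this has probability $c_{ij}$. The expected number of edges is $\E|U|-1=H(p)$.

(b) Use the smallest subtree of $G$ containing $U$. It contains $e$ when $U$ meets both $A_e$ and its complement. By (\ref{eq:hit}), this has probability $h(p(A_e))$.

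(c) For $2\le m\le K$, join $I_m$ to the nearest of $I_1,\dots,I_{m-1}$. This connects $U$. The edge added at step $m$ has expected length $\sum_ip_i\int_0^1(1-\beta_i(r))^{m-1}dr$, and $\Pr(K\ge m)=1/(m-1)$. Summing over $m$ gives the bound. Finally, $p_i\le\beta_i\le1$, so convexity gives $-\log\beta_i\le-\log(p_i)(1-\beta_i)/(1-p_i)$. Integrating over $r$ yields the comparison with (\ref{eq:qsd}).
\qed

\medskip
For $n=2$, all three bounds equal $h(p_1)d_{12}$. For the example of the Introduction, (b) applied to the path gives $\chi(\cE)\le\frac1n\sum_{i<n}h(i/n)\le\int_0^1h=\frac12$, by concavity of $h$.

Theorem \ref{th:tree} rests on an exact formula for $\chi$. Assume that all $\rho_i$ are faithful. Let $W_1,W_2,\dots$ be exponential random variables of mean $1$, independent of each other and of the $I_l$. For $l\le k$ put
$$
B_k=\sum_{m=1}^kW_m\rho_{I_m},\qquad M_{k,l}=\cT_{B_k}(W_l\rho_{I_l}).
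$$
The operators $M_{k,1},\dots,M_{k,k}$ are positive and sum to $\id$. They form a randomly weighted version of the decoder of Beigi and Tomamichel \cite{BT}, for the random code $\rho_{I_1},\dots,\rho_{I_k}$. By symmetry, the mean success probability of this decoder is
$$
\pi_k=\frac1k\,\E\sum_{l=1}^k\trace\rho_{I_l}M_{k,l}=\E\trace\rho_{I_1}M_{k,1}.
$$

\begin{theorem}\label{th:series}
For any ensemble of faithful states,
\be\label{eq:series}
\chi(\cE)=\sum_{k=2}^\infty\frac{k\pi_k-1}{k(k-1)} .
\ee
\end{theorem}
\textbf{Proof.}
Let $V_k=W_1+\dots+W_k$ and
$$
R_k=\E\big[W_1\trace\rho_{I_1}\log(B_k/V_k)\big].
$$
Choose $c>0$ with $\rho_i\ge c\id$ for all $i$. Then $c\id\le B_k/V_k\le\id$, so the expression in brackets is at most $W_1\log(1/c)$ in modulus. We have $R_1=\sum_ip_i\trace\rho_i\log\rho_i$. By the law of large numbers $B_k/V_k\to\bar\rho$ almost surely, so dominated convergence gives $R_k\to\trace\bar\rho\log\bar\rho$. Consequently
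\be\label{eq:telescope}
\chi(\cE)=\sum_{k\ge2}(R_{k-1}-R_k).
\ee

Fix $k\ge2$. Regard the expression in brackets as a function $g$ of $W_k$, all other variables being fixed. Its derivative is
$$
g'(W_k)=W_1\trace\rho_{I_1}\cT_{B_k}(\rho_{I_k})-\frac{W_1}{V_k}=\trace\rho_{I_k}M_{k,1}-\frac{W_1}{V_k},
$$
which lies in $[-1,1]$. Integration by parts gives
$$
\int_0^\infty g(w)e^{-w}dw-g(0)=\int_0^\infty g'(w)e^{-w}dw .
$$
The expectation of $g(0)$ is $R_{k-1}$. Averaging over the remaining variables, we get
$$
R_k-R_{k-1}=\E\trace\rho_{I_k}M_{k,1}-\frac1k .
$$
The pairs $(I_l,W_l)$ are exchangeable, so $\E\trace\rho_{I_k}M_{k,1}=\E\trace\rho_{I_1}M_{k,l}$ for each $l=2,\dots,k$. These $k-1$ numbers add up to $1-\pi_k$. Hence
$$
R_{k-1}-R_k=\frac1k-\frac{1-\pi_k}{k-1}=\frac{k\pi_k-1}{k(k-1)},
$$
and (\ref{eq:telescope}) becomes (\ref{eq:series}).
\qed

\medskip
It remains to bound $\pi_k$. We do this with an operator version of Hunter's spanning tree bound for the probability of a union \cite{hunter}.

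\medskip
\noindent\textbf{Proof of Theorem \ref{th:tree}.}
Mixing every $\rho_i$ with the same small amount of the maximally mixed state does not increase distances, and $\chi$ is continuous. We may therefore assume that the states are faithful.

Given $I_1,\dots,I_k$, let $A=\{I_1,\dots,I_k\}$ and take a tree of length $\ell(A)$ containing $A$. Choose a root $o$, direct the edges away from it, and define
$$
Y=\rho_o+\sum_{i\to j}(\rho_j-\rho_i)_+ .
$$
Summing the inequalities $\rho_j-\rho_i\le(\rho_j-\rho_i)_+$ along the path from $o$ to a vertex $m$ shows that $\rho_m\le Y$. Also $\trace Y\le1+\ell(A)$. Therefore
$$
\sum_l\trace\rho_{I_l}M_{k,l}\le\sum_l\trace YM_{k,l}=\trace Y\le1+\ell(A).
$$
Thus $k\pi_k-1\le\E\,\ell(\{I_1,\dots,I_k\})$. Inserting this in (\ref{eq:series}) proves (\ref{eq:tree}).
\qed

\subsection{Distances to a reference state}
The next bound is not linear in the distances. It is the one that will identify non-commuting maximisers.

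\begin{theorem}\label{th:ref}
Let $\omega$ be any state, let $T(\rho_i,\omega)\le t_i\le1$, and let $\bar t=\sum_ip_it_i$. Then
\be\label{eq:ref}
\chi(\cE)\le\sum_it_i\,\eta(p_i)+\eta(1-\bar t).
\ee
\end{theorem}

This improves both terms of (\ref{eq:shir}), since $\eta(p_it_i)=t_i\eta(p_i)+p_i\eta(t_i)$ and $\eta(1-\bar t)\le\bar t\le(1+\bar t)\log(1+\bar t)$. When all $t_i$ equal $t$ and $t\to0$, the new bound is of order $t$, whereas (\ref{eq:shir}) is of order $t\log(1/t)$.

\medskip
\noindent\textbf{Proof.}
For any step function $Z_u\ge0$ with integral $Z$, Klein's inequality gives
$$
\sum_ip_iS(\rho_i||Z)=\chi(\cE)+S(\bar\rho||Z)\ge\chi(\cE)+1-\trace Z .
$$
By Proposition \ref{prop:path}, therefore,
\be\label{eq:F}
\chi(\cE)\le\int_0^1F(u)\,\frac{du}u-1,\qquad F(u)=u\trace Z_u+\sum_ip_i\trace(\rho_i-Z_u)_+ .
\ee
Put $v=1-\bar t=\sum_ip_i(1-t_i)$, and choose
$$
Z_u=\begin{cases}\omega+\sum_{i:\,p_i\ge u}(\rho_i-\omega)_+,&u\le v,\\[1mm]
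\sum_{i:\,p_i\ge u}\rho_i,&u>v.\end{cases}
$$
In both cases $\rho_i\le Z_u$ whenever $p_i\ge u$.

If $u\le v$, then $Z_u\ge\omega$, so the remaining indices satisfy $\trace(\rho_i-Z_u)_+\le t_i$. Hence $F(u)\le u+\sum_it_i\min(p_i,u)$. If $u>v$, then
$$
F(u)\le\sum_i\min(p_i,u)\le\sum_i(1-t_i)p_i+\sum_it_i\min(p_i,u).
$$
For all $u$ we thus have
$$
F(u)\le\min(v,u)+\sum_it_i\min(p_i,u).
$$
Since $\int_0^1\min(x,u)\,du/u=x+\eta(x)$ and $v+\bar t=1$, (\ref{eq:F}) gives (\ref{eq:ref}).
\qed

\section{Cases of maximality\label{sec:max}}
Let $\chi^*(p,d)$ be the supremum of $\chi(\cE)$ over all ensembles, in any dimension, with probabilities $p$ and $T(\rho_i,\rho_j)\le d_{ij}$. This is the best possible bound in terms of $p$ and $d$. Let $\chi_c^*(p,d)$ be the same supremum over ensembles of commuting states.

\subsection{Commuting states}
Consider weights $w_A\ge0$, indexed by the nonempty subsets of $\{1,\dots,n\}$, such that $\sum_{A\ni i}w_A=1$ for every $i$. With orthonormal vectors $|A\rangle$, they define an ensemble $\cE_w$ of states $\rho^w_i=\sum_{A\ni i}w_A\proj{A}$. The average state has eigenvalues $w_Ap(A)$, and so
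\be\label{eq:flat}
T(\rho^w_i,\rho^w_j)=\sum_{A:\,i\in A,\,j\notin A}w_A,\qquad\chi(\cE_w)=\sum_Aw_A\,\eta(p(A)).
\ee
The following lemma is the usual decomposition into level sets. The resulting functional also appears in the work of Li and El Gamal \cite{LE}.

\begin{lemma}\label{lem:LP}
For every ensemble $\cE$ of commuting states there is a $w$ such that $\cE_w$ has the same pairwise distances and $\chi(\cE_w)\ge\chi(\cE)$. Hence $\chi^*_c(p,d)$ is the value of a linear program in $w$.
\end{lemma}
\textbf{Proof.}
Let $\lambda_i(x)$ be the eigenvalues of $\rho_i$ in a common eigenbasis labelled by $x$. Let $w_{x,A}$ be the Lebesgue measure of the set of $y>0$ for which $\{i:\lambda_i(x)>y\}=A$. Then
$$
\lambda_i(x)=\sum_{A\ni i}w_{x,A},\qquad(\lambda_i(x)-\lambda_j(x))_+=\sum_{A:\,i\in A,\,j\notin A}w_{x,A}.
$$
So the weights $w_A=\sum_xw_{x,A}$ are normalised and reproduce the distances. The stochastic map that sends $A$ to $x$ with probability $w_{x,A}/w_A$ takes each $\rho_i^w$ to $\rho_i$. The claim follows from monotonicity of the relative entropy.
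\qed

\begin{theorem}\label{th:sharp}
For every $p$, we have $\chi^*(p,d)=\chi_c^*(p,d)=\E\,\ell(U)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\le3$ and $d$ is arbitrary;
\item[(ii)] $d$ is an ultrametric;
\item[(iii)] $d_{ij}=\min(1,|x_i-x_j|)$ for real numbers $x_i$;
\item[(iv)] $d$ is the path metric of a tree on $\{1,\dots,n\}$ of total length at most $1$.
\end{enumerate}
The common value is given by Corollary \ref{cor:tree}(a) in cases (i)--(iii), with the labelling specified in the proof, and by Corollary \ref{cor:tree}(b) in case (iv).
\end{theorem}

In particular, label three states so that $d_{13}$ is the largest distance. The optimal bound is then
\begin{align*}
\chi(\cE)\le{}&\big[\eta(p_1)+\eta(p_2)-\eta(p_1+p_2)\big]\,d_{12}
+\big[\eta(p_2)+\eta(p_3)-\eta(p_2+p_3)\big]\,d_{23}\\
&+\big[\eta(p_1+p_2)+\eta(p_2+p_3)-\eta(p_2)\big]\,d_{13}.
\end{align*}

\noindent\textbf{Proof.}
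It suffices to find an ensemble $\cE_w$ with distances $d$ that attains the relevant bound of Corollary \ref{cor:tree}.

Suppose first that $w$ is supported on intervals of $\{1,\dots,n\}$ and that $\cE_w$ has distances $d$. Since $\sum_Aw_Ap(A)=1$, (\ref{eq:hit}) and (\ref{eq:flat}) give
$$
\chi(\cE_w)=\E\sum_{A:\,A\cap U\neq\emptyset}w_A-1 .
$$
Write $U=\{i_1<\dots<i_m\}$. An interval that meets $U$ either contains $i_1$, or else contains $i_{l+1}$ but not $i_l$ for exactly one $l$. The sum over $A$ therefore equals $1+\sum_ld_{i_li_{l+1}}$. Thus $\chi(\cE_w)=\sum_{i<j}c_{ij}d_{ij}$. We now exhibit such weights in cases (i)--(iii). Their normalisation and distances can be read off from (\ref{eq:flat}).

(i) The case $n\le2$ is contained in (iii). For $n=3$, let $d_{13}$ be largest and take
\begin{align*}
w_{\{1\}}&=d_{12},&w_{\{2\}}&=d_{12}+d_{23}-d_{13},&w_{\{3\}}&=d_{23},\\
w_{\{1,2\}}&=d_{13}-d_{12},&w_{\{2,3\}}&=d_{13}-d_{23},&w_{\{1,2,3\}}&=1-d_{13}.
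\end{align*}

(ii) For each $r$, the closed balls of radius $r$ form a partition, and these partitions are nested. Label the points so that every ball is an interval. Let $w_A$ be the measure of the set of $r\in[0,1]$ for which $A$ is a ball of radius $r$.

(iii) Label the points so that the $x_i$ are non-decreasing. Let $w_A$ be the measure of the set of real $y$ for which $\{i:y\le x_i\le y+1\}=A$.

(iv) For each edge $e$, give weight $d_e$ to $A_e$ and to its complement. Give weight $1-\sum_ed_e$ to the full set. By (\ref{eq:flat}), the distances are $d$ and $\chi(\cE_w)=\sum_eh(p(A_e))d_e$.
\qed

\subsection{Non-commuting states}
Equality in Theorem \ref{th:ref} is obtained from tight frames of projectors.

\begin{proposition}\label{prop:frame}
Suppose that there are orthogonal projectors $P_1,\dots,P_n$ on $\mathbb{C}^D$ with $\trace P_i=(1-t_i)D$ such that $\sum_ip_iP_i$ is a multiple of $\id$. Then (\ref{eq:ref}) is attained by an ensemble with $T(\rho_i,\omega)=t_i$.
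\end{proposition}
\textbf{Proof.}
Taking traces shows that the multiple is $1-\bar t$. On $\mathbb{C}^D\oplus\mathbb{C}^n$ let
$$
\omega=\frac{\id}D\oplus0,\qquad\rho_i=\frac{P_i}D\oplus t_i\proj{i}.
$$
Then $T(\rho_i,\omega)=t_i$ and $\bar\rho=(1-\bar t)\id/D\oplus\sum_ip_it_i\proj{i}$. Hence
$$
S(\rho_i||\bar\rho)=-(1-t_i)\log(1-\bar t)-t_i\log p_i .
$$
Averaging over $i$ gives the right-hand side of (\ref{eq:ref}).
\qed

\medskip
We can now decide when the optimal bound is a classical one.

\begin{theorem}\label{th:gap}
The equality $\chi^*(p,d)=\chi^*_c(p,d)$ holds for all $p$ and $d$ on $n$ points if and only if $n\le3$. For $n=4$, take $p_i=\frac14$, and $d_{i4}=\frac12$, $d_{ij}=1$ for distinct $i,j\le3$. Then
\begin{align*}
\chi^*(p,d)&=\tfrac32\,\eta(\tfrac14)+\eta(\tfrac58)\approx0.8136,\\
\chi_c^*(p,d)&=\tfrac32\,\eta(\tfrac14)+\tfrac12\,\eta(\tfrac12)+\tfrac12\,\eta(\tfrac34)\approx0.8010 .
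\end{align*}
\end{theorem}
\textbf{Proof.}
The case $n\le3$ is Theorem \ref{th:sharp}(i). An example on four points gives one on $n>4$ points, by splitting a point into copies at distance $0$ from each other. By strict concavity of $\eta$, the first displayed value exceeds the second. It remains to verify these two values.

Theorem \ref{th:ref} with $\omega=\rho_4$ and $t=(\frac12,\frac12,\frac12,0)$ shows that $\chi^*$ is at most the stated value. Let $P_1,P_2,P_3$ project onto three real lines in $\mathbb{C}^2$ at mutual angles of $60^\circ$, and let $P_4=\id$. Then $P_1+P_2+P_3=\frac32\id$, so Proposition \ref{prop:frame} applies. Its ensemble has $\rho_4=\omega$ and attains the bound.

For $\chi_c^*$ we may restrict to ensembles $\cE_w$, by Lemma \ref{lem:LP}. The sets containing $4$ have total weight $1$. They therefore define a random set $J\subseteq\{1,2,3\}$, which takes the value $A$ with probability $w_{A\cup\{4\}}$. By (\ref{eq:flat}),
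$$
\Pr(i\notin J)=T(\rho_i^w,\rho_4^w)=\sum_{A:\,i\in A,\,4\notin A}w_A\le\tfrac12\qquad(i\le3).
$$
In particular $\E|J|\ge\frac32$. For the sets not containing $4$ we use $\eta(|A|/4)\le|A|\,\eta(\frac14)$. This gives
$$
\chi(\cE_w)\le\E f(|J|),\qquad f(x)=\eta\Big(\frac{1+x}4\Big)+(3-x)\,\eta(\tfrac14).
$$
As $f$ is concave, its values at the integers $0,1,2,3$ lie on or below the line through $(1,f(1))$ and $(2,f(2))$. This line is decreasing, because $\eta(\frac34)<\eta(\frac12)+\eta(\frac14)$. Hence $\chi(\cE_w)\le\frac12(f(1)+f(2))$, which is the stated value. It is attained by taking $J$ uniform over the six sets of size $1$ or $2$, and $w_{\{i\}}=\frac12$ for $i\le3$.
\qed

\medskip
With more states, Theorem \ref{th:ref} is optimal over a whole range of distances. The projectors needed for this are known to exist \cite{KRS}. We include a short construction, of the kind used for tight fusion frames in \cite{tetris}.

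\begin{corollary}\label{cor:radius}
Let $n\ge5$ and $2/n\le t\le1-2/n$. The supremum of the Holevo quantity of $n$ equiprobable states, all within distance $t$ of a common state, is
$$
t\log n-(1-t)\log(1-t).
$$
It is attained when $t$ is rational.
\end{corollary}
\textbf{Proof.}
The upper bound is (\ref{eq:ref}). The supremum is non-decreasing in $t$ and the formula is continuous, so it is enough to treat rational $t$. Write $n(1-t)=2+x+b$, with $x\in[0,1]$ rational and $b\in\{0,\dots,n-5\}$.

Choose an even $D$ such that $Dx$ is an integer. For $j\in\mathbb{Z}_D$ let $y_j=jx-\lfloor jx\rfloor$ and
$$
|\psi_j^\pm\rangle=\sqrt{\frac{1+y_j}2}\;|j-1\rangle\pm\sqrt{\frac{1-y_j}2}\;|j\rangle .
$$
For a fixed sign and a fixed parity of $j$, these vectors are orthonormal. This gives four projectors. Their sum is diagonal, with entries $2+y_{j+1}-y_j=2+x-e_j$, where $e_j=\lfloor(j+1)x\rfloor-\lfloor jx\rfloor\in\{0,1\}$.

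Add the projector $\sum_je_j\proj{j}$, then $b$ copies of $\id$ and $n-5-b$ copies of $0$. We now have $n$ projectors with sum $n(1-t)\id$. Taking the direct sum over all cyclic relabellings makes their ranks equal, and Proposition \ref{prop:frame} applies.
\qed

\section{Relative Renyi entropies\label{sec:renyi}}
The path (\ref{eq:path}) works equally well for fractional powers. We return to the notation of Section \ref{sec:tracenorm}.

\begin{theorem}\label{th:renyi}
For $0<\alpha<1$,
$$
\trace\rho^{1-\alpha}\tau^\alpha\ge\int_0^1\beta(r)^\alpha\,dr ,
$$
with equality for the states (\ref{eq:example}).
\end{theorem}

For $n=1$ this is the inequality $\trace\rho^{1-\alpha}\sigma^\alpha\ge1-T(\rho,\sigma)$ of \cite{ANSV}. For $\tau=a\rho+(1-a)\sigma$ it is the bound on the telescopic relative Renyi entropy in \cite{TRE}, Th.~6.

\medskip
\noindent\textbf{Proof.}
For $B>0$, let $\cT_{B;\alpha}$ be the derivative of $B\mapsto B^\alpha$:
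$$
\cT_{B;\alpha}(X)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^\alpha(B+s)^{-1}X(B+s)^{-1}\,ds .
$$
This map preserves order, is symmetric with respect to the trace, and satisfies $\cT_{B;\alpha}(B^{1-\alpha})=\alpha\id$. Take $Z_u$ and $t(u)$ as in the proof of Theorem \ref{th:mix}, and $B_u$ as in (\ref{eq:path}). Operator monotonicity gives $(u\rho)^{1-\alpha}\le B_u^{1-\alpha}$, so $0\le\cT_{B_u;\alpha}(\rho^{1-\alpha})\le\alpha u^{\alpha-1}\id$. By (\ref{eq:pos}),
$$
\frac d{du}\trace\rho^{1-\alpha}B_u^\alpha=\trace(\rho-Z_u)\cT_{B_u;\alpha}(\rho^{1-\alpha})\le\alpha u^{\alpha-1}t(u).
$$
Integrating and letting $\epsilon\to0$, we find
$$
1-\trace\rho^{1-\alpha}\tau^\alpha\le\int_0^1\alpha u^{\alpha-1}t(u)\,du=\int_0^1\big(1-\beta(r)^\alpha\big)\,dr .
$$
For the states (\ref{eq:example}), both sides of the theorem equal $\sum_m\delta_mq_m^\alpha$.
\qed

\section{Future work}
Theorems \ref{th:mix} and \ref{th:renyi} are optimal for all values of their parameters. For the Holevo quantity this is true of Theorem \ref{th:tree} when $n\le3$, but we have not determined $\chi^*(p,d)$ for an arbitrary metric on four or more points. Theorem \ref{th:gap} shows that the answer cannot be obtained from commuting states, and Proposition \ref{prop:frame} suggests that it involves the possible spectra of weighted sums of projectors.

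Two questions seem natural. Can $\chi^*(p,d)$ always be approached by ensembles whose states are multiples of projectors? And is the ratio $\chi^*(p,d)/\chi_c^*(p,d)$ bounded by a universal constant?

\end{document}
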